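\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tH}{\widetilde H}
\newcommand{\ideal}[1]{\langle #1\rangle}

\begin{document}
\title[Whitney realizations, duals, and layered circuits]{Whitney realizations, Whitney duals,\\ and layered circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez D'Le\'on, Hallam, and Quiceno asked which pairs of sequences are the Whitney numbers of the first and second kind of a graded poset, and which of these pairs can also be realized in the opposite order. We give explicit inequalities that hold for every graded poset and that, after a change of constants, are also sufficient when the rank sizes are large compared with the rank. For Cohen--Macaulay posets the necessary and the sufficient conditions differ only by an additive constant in the rank sizes. Unless $\mathrm P=\mathrm{NP}$, no efficiently checkable condition closes these gaps, because we prove that both problems are NP-hard in a fixed rank.

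We also construct Whitney duals without edge labelings. Among Cohen--Macaulay posets with nowhere zero M\"obius function and at least $24$ elements in each intermediate rank, we determine exactly which ones have a Whitney dual. In particular, every doubly Cohen--Macaulay lattice has a Whitney dual, with at most finitely many exceptions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout this article a \emph{graded poset of rank $r$} is a finite poset $P$ with a minimum $\hat0$ in which all maximal chains have length $r$. Its \emph{Whitney number of the second kind} $W_k(P)$ counts the elements of rank $k$, and its \emph{Whitney number of the first kind} $w_k(P)$ is the sum of the M\"obius values $\mu(\hat0,x)$ over those elements. These numbers are the coefficients of the rank generating function and of the characteristic polynomial. Our subject is how the two sequences constrain one another.

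\subsection{The realization and dualization problems}

Following Gonz\'alez D'Le\'on, Hallam, and Quiceno \cite{GHQ}, a pair of sequences $(a,b)$ is \emph{Whitney-realizable} if some graded poset has $|w_k|=a_k$ and $W_k=b_k$ for all $k$. It is \emph{Whitney-dualizable} if both $(a,b)$ and $(b,a)$ are realizable, and two posets realizing these pairs are \emph{Whitney duals}. The problem of determining the realizable and the dualizable pairs is posed in \cite[Section 1.1]{GHQ}. It contains the question with which Gonz\'alez D'Le\'on and Hallam began the subject: which graded posets have a Whitney dual \cite[Question 1.4]{GH}?

Eulerian posets are their own duals. Beyond them, the main source of duals has been the theory of Whitney labelings \cite{GH}. It has been applied to geometric lattices and noncrossing partitions \cite{GH}, to weighted and pointed partitions \cite{GHQ}, and to lattice path matroids \cite{BDKL}. On the side of restrictions, Ziegler \cite{Ziegler} and Kozlov \cite{Kozlov} maximized the M\"obius function and the total Betti number of a poset of given size, and Billera and Hetyei \cite{BH} found all linear inequalities among flag numbers of graded posets. These results do not say which pairs actually occur.

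\subsection{Necessary and sufficient inequalities}

The answer is best expressed through the rank sizes $b_k=W_k$ and the partial sums $h_k=(-1)^k(w_0+\dots+w_k)$. Write $x^+=\max(x,0)$ and define
\begin{equation}\label{eq:s}
s_0=s_1=0,\qquad s_k=b_ks_{k-1}+m_k,\qquad m_k=\min\bigl(h_{k-1}^+,\;b_kh_{k-2}^+\bigr)\qquad(k\ge2).
\end{equation}
In Theorem \ref{thm:necessary} we prove that every graded poset of rank $r$ satisfies
\[
-3^ks_k\ \le\ h_k\ \le\ (b_k-1)h_{k-1}^++3^ks_k\qquad(2\le k\le r).
\]
Theorem \ref{thm:sufficient} is the converse. If $0<\varepsilon<1$, $\delta=(\varepsilon/20)^r$, and $b_1,\dots,b_r\ge20r/\varepsilon$, then \emph{every} integer sequence with $h_0=1$, $h_1=b_1-1$, and
\[
-\delta s_k\ \le\ h_k\ \le\ (1-\varepsilon)b_kh_{k-1}^++\delta s_k\qquad(2\le k\le r)
\]
comes from a graded poset with rank sizes $b$. So in each rank the main term is asymptotically sharp, and $s_k$ is the correct error term up to a constant factor. Applied to both $(a,b)$ and $(b,a)$, the two theorems describe the dualizable pairs with the same precision. For Cohen--Macaulay posets there is no error term, and Theorem \ref{thm:CM} gives a sharper converse. As an application we count the realizable pairs asymptotically and show that almost all of them are dualizable (Corollary \ref{cor:count}).

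\subsection{Whitney duals without labelings}

An example in \cite[Section 2]{GH} exhibits an obstruction to duality. If $|w_r(P)|=1$, then a dual of $P$ has a maximum, and so some signed sum of the numbers $W_k(P)$ must vanish. Theorem \ref{thm:CMdual} shows that this is the \emph{only} obstruction for Cohen--Macaulay posets of arbitrary rank whose M\"obius function is nowhere zero and whose intermediate ranks have at least $24$ elements. It follows that all doubly Cohen--Macaulay posets with such rank sizes, and all but finitely many doubly Cohen--Macaulay lattices, have Whitney duals. The doubly Cohen--Macaulay posets include the geometric lattices and the face lattices of polytopes, together with all their rank selections and order duals (see \cite{Bac82}).

\subsection{The limits of a numerical characterization}

The results above are not an exact description of all realizable pairs. They leave a gap in the constants, and the general converse excludes small rank sizes. Theorem \ref{thm:hard} explains why some gap is to be expected. In every fixed rank $r\ge66$, it is NP-hard to recognize the realizable pairs or the dualizable pairs, and this remains true for shellable posets. Thus, unless $\mathrm P=\mathrm{NP}$, there is no criterion that can be checked efficiently, as those of the Kruskal--Katona theorem and the $g$-theorem can. This use of complexity to measure characterization problems was proposed by Nevo \cite{Nevo1}, who embedded divisor problems in the face numbers of polytopes \cite{Nevo2}.

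\subsection{Organization of this article}

Section \ref{sec:ineq} derives the necessary inequalities from the homology of order ideals. Section \ref{sec:real} turns layered arithmetic circuits into posets and proves the converse statements. Section \ref{sec:duals} adapts the construction to produce Whitney duals, and Section \ref{sec:hard} contains the hardness theorem.

\section{Inequalities for Whitney numbers}\label{sec:ineq}

In this section we fix notation and prove the necessary conditions. Background on posets and their topology can be found in \cite[Chapter 3]{EC1} and \cite{Wachs}. Homology and the Cohen--Macaulay property are taken over an arbitrary fixed field.

\subsection{Whitney numbers and profiles}

It is convenient to keep track of the signs of the Whitney numbers.

\begin{definition}
A \emph{profile} of rank $r$ is a pair $(b,h)$ of integer sequences indexed by $0,\dots,r$, with all $b_k\ge1$, $b_0=h_0=1$, and $h_1=b_1-1$. A graded poset $P$ of rank $r$ \emph{realizes} the profile if $b_k=W_k(P)$ and $h_k=(-1)^k(w_0(P)+\dots+w_k(P))$ for all $k$.
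\end{definition}

In this situation $(-1)^kw_k(P)=h_k+h_{k-1}$ for $k\ge1$. So a pair $(a,b)$ with $a_0=1$ is Whitney-realizable exactly when $a_k=|h_k+h_{k-1}|$ for some realizable profile $(b,h)$.

Let $P_k$ be the set of elements of rank $k$. We write $D(z)$ for the set of elements covered by $z$, and $D(S)=\bigcup_{z\in S}D(z)$. For a nonempty set $S\subseteq P_k$, let $\ideal S$ be the order ideal it generates and put
\[
\varphi(S)=(-1)^k\sum_{y\in\ideal S}\mu(\hat0,y).
\]
Then $h_k=\varphi(P_k)$. For $k\ge1$ and $z\in P_k$, the recursion defining $\mu$ gives $\varphi(\{z\})=0$ and
\begin{equation}\label{eq:phi}
(-1)^k\mu(\hat0,z)=\varphi(D(z)),\qquad
\varphi(S)=\sum_{z\in S}\varphi(D(z))-\varphi(D(S)).
\end{equation}

\subsection{Homology of order ideals}

For nonempty $S\subseteq P_k$, let $\Delta(S)$ be the order complex of $\ideal S\setminus\{\hat0\}$. It has dimension $k-1$, and by Hall's theorem
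\begin{equation}\label{eq:hall}
\varphi(S)=\sum_i(-1)^{k-1-i}\dim\tH_i(\Delta(S)).
\end{equation}
Let $Z(S)=\tH_{k-1}(\Delta(S))$ be the space of top cycles, so that $Z(S)\subseteq Z(P_k)$. Define
\[
t_k=\dim Z(P_k),\qquad
\sigma_k=\max_{\emptyset\ne S\subseteq P_k}\ \sum_{i<k-1}\dim\tH_i(\Delta(S)).
\]
Thus $t_0=1$, $\sigma_0=\sigma_1=0$, and $|h_k-t_k|\le\sigma_k$. The first inequality in the next lemma is a standard one. The second is the source of the recursion \eqref{eq:s}.

\begin{lemma}\label{lem:homology}
Let $P$ have rank sizes $b$. Then
\begin{enumerate}
\item $t_k\le(b_k-1)t_{k-1}$ for $k\ge1$;
\item $\sigma_k\le(b_k+1)\sigma_{k-1}+\min(t_{k-1},\,b_kt_{k-2})$ for $k\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A top-dimensional simplicial chain of $\Delta(S)$ is uniquely a sum of cones $c=\sum_{y\in S}c_y*y$, where $c_y$ is a top-dimensional chain of $\Delta(D(y))$. It is a cycle if and only if every $c_y$ is a cycle and $\sum_yc_y=0$. Hence $Z(P_k)$ embeds in the kernel of the summation map $Z(P_{k-1})^{b_k}\to Z(P_{k-1})$. This proves (1).

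For (2), let $S\subseteq P_k$ and $S'=D(S)$. The complex $\Delta(S)$ arises from $\Delta(S')$ by attaching a cone over $\Delta(D(z))$ for each $z\in S$. This gives exact sequences
\[
\bigoplus_{z\in S}\tH_i(\Delta(D(z)))\xrightarrow{\ \iota_i\ }\tH_i(\Delta(S'))\to\tH_i(\Delta(S))\to\bigoplus_{z\in S}\tH_{i-1}(\Delta(D(z))).
\]
Summed over $i\le k-2$, the last terms have dimension at most $b_k\sigma_{k-1}$. Summed over $i\le k-3$, the second terms have dimension at most $\sigma_{k-1}$. It remains to bound the cokernel of $\iota_{k-2}$. As a quotient of $Z(S')$, it has dimension at most $t_{k-1}$.

For the other bound, choose for each $y\in S'$ an element $f(y)\in S$ covering it, and consider the linear map
\[
Z(S')\to Z(P_{k-2})^S,\qquad\sum_yc_y*y\ \mapsto\ \Bigl(\sum_{f(y)=z}c_y\Bigr)_{z\in S}.
\]
If $c$ is in its kernel, then for each $z$ the chain $\sum_{f(y)=z}c_y*y$ is a cycle of $\Delta(D(z))$. So $c$ is in the image of $\iota_{k-2}$, and the cokernel has dimension at most $b_kt_{k-2}$.
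\end{proof}

\begin{theorem}\label{thm:necessary}
Every realizable profile $(b,h)$ of rank $r$ satisfies
\[
-3^ks_k\le h_k\le(b_k-1)h_{k-1}^++3^ks_k\qquad(2\le k\le r).
\]
\end{theorem}

\begin{proof}
We show by induction that $\sigma_k\le3^{k-1}s_k$. The sequence $s$ is nondecreasing and $t_j\le h_j^++\sigma_j$. So for $k\ge2$, Lemma \ref{lem:homology}(2) gives
\[
\sigma_k\le(b_k+1)\sigma_{k-1}+m_k+b_k\max(\sigma_{k-1},\sigma_{k-2})\le3^{k-1}b_ks_{k-1}+m_k\le3^{k-1}s_k.
\]
The theorem now follows from $h_k\ge-\sigma_k$ and
\[
h_k\le t_k+\sigma_k\le(b_k-1)(h_{k-1}^++\sigma_{k-1})+\sigma_k.\qedhere
\]
\end{proof}

\section{Realizations from layered circuits}\label{sec:real}

We now prove the converse. We first describe a family of posets whose M\"obius function carries out a prescribed computation, and then design computations with the required outputs.

\subsection{The poset of a circuit}

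For a function $v$ on a finite set, we write $v(S)=\sum_{x\in S}v(x)$.

\begin{definition}
A \emph{circuit} $\C$ consists of disjoint finite sets of \emph{gates} $G_1,\dots,G_r$, called its \emph{layers}, and a \emph{value} $v(x)\in\ZZ$ for each gate. The gates in $G_1$ have value $1$. For $k\ge2$, each $x\in G_k$ has a set of \emph{inputs} $I(x)\subseteq G_{k-1}$ and is of one of two types:
\begin{itemize}
\item a \emph{sum gate}, with $v(x)=v(I(x))$, where $I(x)$ may be empty;
\item a \emph{negation gate}, with $I(x)=\{y\}$ and $v(x)=-v(y)$, where $y$ is an input of no other gate.
\end{itemize}
The poset $P(\C)$ has a minimum $\hat0$, and for $1\le k\le r$ its elements of rank $k$ are those of $G_k$ and one more element $o_k$. For $k\ge2$, a sum gate in $G_k$ covers its inputs and $o_{k-1}$. A negation gate covers only its input. The element $o_k$ covers all elements of rank $k-1$ except the inputs of negation gates.
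\end{definition}

Every element of rank less than $r$ is covered, so $P(\C)$ is graded. As an example, take two gates in the first layer and a single negation gate in the second. Then $P(\C)$ has $W=(1,3,2)$ and $w=(1,-3,1)$, so it is a Whitney dual of the partition lattice $\Pi_3$.

We call $P$ \emph{EL-shellable} if it has an EL-labeling after a maximum is adjoined, and \emph{Cohen--Macaulay} if the order complex of $P\setminus\{\hat0\}$ is Cohen--Macaulay. The first property implies the second \cite{Bjorner}.

\begin{proposition}\label{prop:circuit}
In $P(\C)$ we have $\varphi(\{o_k\}\cup S)=v(S)$ for all $S\subseteq G_k$. Consequently, $P(\C)$ realizes the profile with $b_k=|G_k|+1$ and $h_k=v(G_k)$ for $k\ge1$. If $\C$ has no negation gates, then $P(\C)$ is EL-shellable.
\end{proposition}

\begin{proof}
The formula is clear for $k=1$. For $k\ge2$, split $S$ into its sum gates $S_+$ and its negation gates $S_-$. By induction, $\varphi(D(x))$ equals $v(x)$ on $S_+$ and $0$ on $S_-$. The set $D(\{o_k\}\cup S)$ is the disjoint union of $D(o_k)$ and the inputs of the gates in $S_-$. So \eqref{eq:phi} gives
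\[
\varphi(\{o_k\}\cup S)=\bigl(\varphi(D(o_k))+v(S_+)\bigr)-\bigl(\varphi(D(o_k))-v(S_-)\bigr)=v(S).
\]

Without negation gates, $o_k$ is comparable to every element of a different rank. Adjoin a maximum $o_{r+1}$. If $y$ has rank $k$, label $x\lessdot y$ by $k$ when $y=o_k$ and by $2r+2-k$ otherwise. A saturated chain has an ascent at an interior element exactly when that element is some $o_k$. So each interval has a unique increasing maximal chain, and it is lexicographically first.
\end{proof}

Sum gates with no inputs can be added freely. To realize a profile, it is therefore enough to find a circuit with $v(G_k)=h_k$ and $|G_k|\le b_k-1$.

\begin{remark}
When there are no negation gates, the order complex of $P(\C)\setminus\{\hat0\}$ is an instance of the clique-whiskering construction of Cook and Nagel \cite{CN}. Its shellability and its $h$-vector are known in that setting; see also \cite{BFS,Frohmader}. The negation gates are what allow us to leave the Cohen--Macaulay range.
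\end{remark}

\subsection{Circuits with prescribed totals}

The next lemma produces given totals exactly, using almost as few gates as possible. It also reserves part of each total for later negation.

\begin{lemma}\label{lem:cut}
Let $A_0=1$, and let $1\le A_k\le X_k$ be integers for $1\le k\le r$. There is a circuit without negation gates in which $G_k$ has total value $X_k$ and consists of
\begin{enumerate}
\item $\lceil(X_k-A_k)/A_{k-1}\rceil$ \emph{reserved} gates, which have total value $X_k-A_k$ and are inputs of no gate, and
\item at most $\lceil A_k/A_{k-1}\rceil+2(r-k)$ other gates.
\end{enumerate}
If $A_k=X_k$ for all $k$, then $2(r-k)$ can be replaced by $r-k$.
\end{lemma}

\begin{proof}
We subdivide the real intervals $[0,X_k]$ for $k=r,r-1,\dots,1$, starting with $C_r=\emptyset$. Given $C_k\subseteq\{1,\dots,A_k-1\}$, cut $[0,X_k]$ at $A_k$ and at the points of $C_k$. Divide each piece into segments of length $A_{k-1}$ and at most one shorter segment. Let $C_{k-1}$ be the set of lengths of the shorter segments. Then $|C_{k-1}|\le|C_k|+2$, and $|C_{k-1}|\le|C_k|+1$ if $A_k=X_k$.

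The gates of $G_k$ are the segments of $[0,X_k]$, and their values are their lengths. For $k=1$ all lengths are $1$. For $k\ge2$, a segment has length $\ell\in C_{k-1}\cup\{A_{k-1}\}$. Hence $[0,\ell]$ is a union of segments of the previous layer, and we take these as its inputs. The segments in $[A_k,X_k]$ are the reserved gates. The interval $[0,A_k]$ was cut into $|C_k|+1$ pieces, so it contains at most $\lceil A_k/A_{k-1}\rceil+|C_k|$ segments.
\end{proof}

This already handles Cohen--Macaulay posets. Part (1) below also follows from \cite{BFS} and is included for comparison.

\begin{theorem}\label{thm:CM}
Let $(b,h)$ be a profile of rank $r$.
\begin{enumerate}
\item If a Cohen--Macaulay poset realizes it, then $0\le h_k\le(b_k-1)h_{k-1}$ for $2\le k\le r$.
\item If $0\le h_k\le\bigl(b_k-1-(r-k)\bigr)h_{k-1}$ for $2\le k\le r$, then an EL-shellable poset realizes it.
\end{enumerate}
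\end{theorem}

\begin{proof}
Rank selection preserves the Cohen--Macaulay property \cite{Bac80}. So in (1) we have $h_k=t_k$, and Lemma \ref{lem:homology}(1) applies. In (2), the positive terms of $h$ form an initial segment. Apply Lemma \ref{lem:cut} to that segment with $A_k=X_k=h_k$, leave the later layers empty, and use Proposition \ref{prop:circuit}.
\end{proof}

\subsection{Realizing general profiles}

In general we write $h_k=X_k-N_k$ and compute $X_k$ and $-N_k$ in separate gates. We take $N_k$ of the order of $s_k$ even when $h_k$ is much smaller. The two parts then cancel in rank $k$, but both remain available to the higher ranks.

\begin{theorem}\label{thm:sufficient}
Let $r\ge2$, $0<\varepsilon<1$, and $\delta=(\varepsilon/20)^r$. A profile $(b,h)$ of rank $r$ with $b_1,\dots,b_r\ge20r/\varepsilon$ is realizable whenever
\[
-\delta s_k\le h_k\le(1-\varepsilon)b_kh_{k-1}^++\delta s_k\qquad(2\le k\le r).
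\]
\end{theorem}

\begin{proof}
Put $\eta=\varepsilon/10$, so that $\eta b_k\ge2r\ge4$ for $k\ge1$. Let $f_k=\lfloor\eta m_k\rfloor$ for $2\le k\le r$, and $f_1=f_{r+1}=0$. Define
\[
N_0=N_1=0,\qquad N_k=\lfloor\eta b_k\rfloor N_{k-1}+f_k,\qquad X_k=h_k+N_k,\qquad A_k=X_k-f_{k+1}.
\]

First we bound these numbers from below. Since $m_2=\min(b_1-1,b_2)$, we have $\eta m_2\ge3$ and $N_2\ge\eta m_2/2\ge1$. For $k\ge3$, using $N_{k-1}\ge1$,
\[
N_k\ge(\eta b_k-2)N_{k-1}+\eta m_k\ge\tfrac\eta2\,(b_kN_{k-1}+m_k).
\]
By induction $N_k\ge(\eta/2)^{k-1}s_k\ge2\delta s_k$. The lower bound on $h_k$ and the inequality $f_{k+1}\le\eta h_k^+$ now give
\begin{equation}\label{eq:XA}
X_k\ge h_k^++\tfrac12N_k>0,\qquad A_k\ge(1-\eta)X_k>0\qquad(0\le k\le r).
\end{equation}
Also $A_0=1$.

Next we bound the growth of $X$. For $k\ge2$, \eqref{eq:XA} gives $N_k\le\eta b_k(N_{k-1}+h_{k-1}^+)\le2\eta b_kX_{k-1}$. Together with the upper bound on $h_k$, this yields
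\begin{equation}\label{eq:growth}
X_k\le(1-10\eta)b_kh_{k-1}^++\tfrac32N_k\le(1-7\eta)b_kX_{k-1}\le(1-6\eta)b_kA_{k-1}.
\end{equation}

Take the circuit of Lemma \ref{lem:cut}. By \eqref{eq:growth}, for $k\ge2$ its $k$th layer has at most $(1-6\eta)b_k+2r-2$ gates. For $k=2,\dots,r$ in turn, add the following \emph{new} gates to layer $k$:
\begin{itemize}
\item one negation gate for each reserved gate of layer $k-1$;
\item $\lfloor\eta b_k\rfloor$ sum gates, each having all new gates of layer $k-1$ as inputs.
\end{itemize}
By induction the new gates of layer $k$ have total value $-f_k-\lfloor\eta b_k\rfloor N_{k-1}=-N_k$. The whole layer therefore has total value $h_k$.

Since $f_k\le\eta b_kh_{k-2}^+\le2\eta b_kA_{k-2}$, the number of negation gates in layer $k$ is $\lceil f_k/A_{k-2}\rceil\le2\eta b_k+1$. Altogether the layer has at most $(1-3\eta)b_k+2r-1\le b_k-1$ gates. Proposition \ref{prop:circuit} completes the proof.
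\end{proof}

\begin{remark}
The lower bound on the rank sizes in Theorem \ref{thm:sufficient} has to grow with $r$. Take $\varepsilon=1/2$ and $b_1=\dots=b_r=n\ge6$. There are at most $2^{rn^2}$ graded posets with these rank sizes. On the other hand, at least $2^{\binom r2}$ profiles satisfy $2h_{k-1}\le h_k\le3h_{k-1}$ for all $k\ge2$, and they all satisfy the displayed inequalities of the theorem.
\end{remark}

\section{Existence of Whitney duals}\label{sec:duals}

For many posets of interest $|w_k|\ge W_k$, so a dual has to produce small M\"obius sums from large ranks. In this range we can obtain exact results, with hypotheses that do not depend on $r$.

\subsection{A construction in arbitrary rank}

We add two elements $p_k,q_k$ to each layer of a circuit. They cover the gates that are no longer needed, and from rank $4$ on their M\"obius values cancel. This makes the ranks independent of each other.

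\begin{proposition}\label{prop:flex}
Let $(n,h)$ be a profile of rank $r\ge2$ and put $c_k=h_k+h_{k-1}$. Suppose that $n_k\ge24$ for $0<k<r$, that $n_r\ge2$, and that
\[
n_1\le n_2,\qquad23\le c_2\le n_2,\qquad|h_3|\le2n_3\ \text{ if }r\ge3,\qquad|c_k|\le2n_k\ \text{ for }4\le k\le r.
\]
Then $(n,h)$ is realizable.
\end{proposition}

\begin{proof}
We build the poset one rank at a time, arranging that $(-1)^kw_k=c_k$.

\emph{Ranks $1$ and $2$} come from a circuit. Its first layer has $h_1\ge23$ gates. Let $x=\min(h_1,c_2)-15\ge8$, and negate $h_1-x\ge15$ of these gates. From the other $x$, form four sum gates with values $1,2,4,8$, and $\lceil(c_2-x-15)/x\rceil$ sum gates with total value $c_2-x-15$. The second layer has total value $c_2-h_1=h_2$. It has $h_1-x+4$ gates if $c_2\le h_1$, and at most $19+c_2-h_1$ gates otherwise. Both numbers are less than $n_2$, so we can fill the layer to size $n_2-1$ with gates of value $0$. If $r=2$ we are done.

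Let $T_2$ consist of the four sum gates with values $1,2,4,8$ and fifteen of the negation gates. Let $Y_2$ be the rest of the layer, and set $Y_2'=\emptyset$ and $p_2=q_2=o_2$. We will maintain the following properties for $2\le k<r$.
\begin{enumerate}
\item $P_k=\{o_k,p_k,q_k\}\sqcup T_k\sqcup Y_k$, a subset $Y'_k\subseteq Y_k$ is specified, and every element of $T_k\cup Y_k$ has an integer value $v$.
\item $v(T_k)=0$, and every integer in $[-15,15]$ equals $v(S)$ for some $S\subseteq T_k$.
\item For all $S\subseteq T_k\cup Y_k$,
\[
\varphi(\{o_k\}\cup S)=\varphi(\{o_k,p_k\}\cup S)=\varphi(\{o_k,q_k\}\cup S)=v(S).
\]
\item The number $R_{k+1}=c_{k+1}-v(Y_k)-v(Y'_k)$ satisfies $|R_{k+1}|\le2n_{k+1}$.
\end{enumerate}
They hold for $k=2$ by Proposition \ref{prop:circuit}, with $R_3=h_3$. For $k\ge3$ and $|j|\le15$, an \emph{element of value $j$} in rank $k$ will mean one that covers exactly $o_{k-1}$ and a subset of $T_{k-1}$ of total value $j$.

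\emph{Ranks $3\le k<r$.} Introduce three distinct elements with
\begin{gather*}
D(o_k)=\{o_{k-1}\}\cup T_{k-1},\\
D(p_k)=\{o_{k-1},p_{k-1}\}\cup Y_{k-1},\qquad D(q_k)=\{o_{k-1},q_{k-1}\}\cup Y'_{k-1}.
\end{gather*}
Together they cover all of $P_{k-1}$. Let $T_k$ consist of five elements with values $1,2,4,8,-15$. Let $Y'_k$ consist of $\lceil|R_k|/15\rceil$ elements with total value $-R_k$. Form $Y_k$ by adding $\lceil2|R_k|/15\rceil$ elements with total value $2R_k$. We have used at most $10+\frac25n_k\le n_k$ elements, and we complete the rank by adding elements of value $0$ to $Y_k$.

Properties (1) and (2) are clear. Since $v(Y_k)=R_k=-v(Y'_k)$, we have $R_{k+1}=c_{k+1}$, which gives (4). For (3), note that $D(\{o_k\}\cup S)=D(o_k)$ and $\varphi(D(o_k))=0$, so \eqref{eq:phi} gives $\varphi(\{o_k\}\cup S)=v(S)$. Adjoining $p_k$ adds $v(Y_{k-1})$ both to the sum in \eqref{eq:phi} and to the term subtracted from it. Adjoining $q_k$ instead adds $v(Y'_{k-1})$ to both. This proves (3). Finally,
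\[
(-1)^kw_k=\sum_{z\in P_k}\varphi(D(z))=v(Y_{k-1})+v(Y'_{k-1})+v(T_k)+v(Y_k)=c_k.
\]

\emph{Rank $r$.} Since $|R_r|\le2n_r\le15(n_r-1)$, we can write $R_r=j_1+\dots+j_{n_r-1}$ with all $|j_i|\le15$. Choose $S\subseteq T_{r-1}$ with $v(S)=j_1$. The top rank consists of elements with values $j_2,\dots,j_{n_r-1}$ and two elements with
\[
D(p_r)=\{o_{r-1},p_{r-1}\}\cup Y_{r-1}\cup T_{r-1},\qquad D(q_r)=\{o_{r-1},q_{r-1}\}\cup Y'_{r-1}\cup S.
\]
All of $P_{r-1}$ is covered, and $(-1)^rw_r=v(Y_{r-1})+v(Y'_{r-1})+R_r=c_r$.
\end{proof}

\begin{theorem}\label{thm:dual}
Let $P$ be a graded poset of rank $r\ge3$, and put $a_k=|w_k(P)|$ and $b_k=W_k(P)$. Suppose that $b_k\ge24$ for $0<k<r$ and that
\begin{equation}\label{eq:hyp}
b_k\le a_k\ \text{ for all }k,\qquad a_1\le a_2,\qquad|1-b_1+b_2|\le a_3.
\end{equation}
Then $P$ has a Whitney dual if and only if $a_r\ge2$ or, for some choice of signs,
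\begin{equation}\label{eq:signs}
1-b_1+b_2\pm b_3\pm\dots\pm b_r=0.
\end{equation}
\end{theorem}

\begin{proof}
For any choice of signs, let $(a,h)$ be the profile with rank sizes $a$ that corresponds to $w=(1,-b_1,b_2,\pm b_3,\dots,\pm b_r)$. Then $c_2=b_2$, $|c_k|=b_k\le a_k$, and $|h_3|\le|1-b_1+b_2|+b_3\le2a_3$. If $a_r\ge2$, Proposition \ref{prop:flex} gives a dual. If $a_r=1$ and the signs satisfy \eqref{eq:signs}, apply the proposition to the ranks up to $r-1$ and adjoin a maximum. By \eqref{eq:signs} its M\"obius value is $\pm b_r$, so we again obtain a dual.

Conversely, suppose that $a_r=1$ and that $Q$ is a dual. Then $Q$ has a maximum, so $\sum_kw_k(Q)=0$. Every graded poset has $w_1<0\le w_2$, and \eqref{eq:signs} follows.
\end{proof}

\subsection{Whitney duals of Cohen--Macaulay posets}

We next show that the conditions \eqref{eq:hyp} hold for structural reasons in a large class.

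\begin{theorem}\label{thm:CMdual}
Let $P$ be a Cohen--Macaulay poset of rank $r\ge3$ with $\mu(x,y)\ne0$ for all $x\le y$. Suppose that $b_k=W_k(P)\ge24$ for $0<k<r$. Then $P$ has a Whitney dual if and only if $|w_r(P)|\ne1$ or \eqref{eq:signs} holds for some choice of signs.
\end{theorem}

\begin{proof}
The M\"obius function of a Cohen--Macaulay poset alternates in sign. Since it does not vanish, $a_k=(-1)^kw_k\ge b_k$. An element $z$ of rank $2$ covers $\mu(\hat0,z)+1$ atoms, so there are $a_2+b_2$ cover relations between ranks $1$ and $2$. Every interval of length two has at least two middle elements, so every atom is covered at least twice. Hence $a_2+b_2\ge2b_1$. It follows that $a_2\ge b_1=a_1$ and $|b_2-b_1|\le a_2-b_1$. Theorem \ref{thm:CM}(1) gives $h_3\ge0$ for the profile of $P$, and therefore
\[
|1-b_1+b_2|\le1-b_1+a_2=h_2\le h_2+h_3=a_3.
\]
So Theorem \ref{thm:dual} applies.
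\end{proof}

A bounded poset is \emph{doubly Cohen--Macaulay} if the order complex of its proper part is Cohen--Macaulay and stays so, with the same dimension, after the deletion of any vertex. We use the following facts from \cite{Bac82} and \cite[Sections II.5 and III.3]{CCA}. The property passes to intervals. For such a poset, $|\mu(\hat0,\hat1)|$ is the Cohen--Macaulay type of the face ring, and so it is positive. If it equals $1$, then the complex is Gorenstein$^*$ and the poset is Eulerian.

\begin{corollary}\label{cor:2CM}
Every doubly Cohen--Macaulay poset of rank $r$ with $W_k\ge24$ for $0<k<r$ has a Whitney dual. Every doubly Cohen--Macaulay lattice of rank at least $24$ has a Whitney dual, and so do all but finitely many of the others.
\end{corollary}

\begin{proof}
Eulerian posets are self-dual, which covers the case $|\mu(\hat0,\hat1)|=1$. Otherwise, Theorem \ref{thm:CMdual} applies if $r\ge3$. If $r=2$ and there are $n$ atoms, a dual has $n$ atoms, one element covering two of them, and one element covering each of the others.

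Now let $L$ be a doubly Cohen--Macaulay lattice with rank sizes $b$. All its intervals of length two have at least two middle elements. So for $0<k<r$, each element of rank $k+1$ is a join of two elements of rank $k$, and each element of rank $k-1$ is a meet of two of them. Thus $b_{k\pm1}\le\binom{b_k}2$, and $\hat1$ is a join of atoms. Given a coatom $y$, choose an atom $x\not\le y$. The intervals $[\hat0,y]$ and $[x,\hat1]$ are disjoint, so induction on $r$ gives $b_k\ge\binom rk$. Hence if $b_k\le23$ for some $0<k<r$, then $r\le23$ and $|L|$ is bounded by an absolute constant.
\end{proof}

\begin{remark}
We have not optimized the constant $24$, and we do not know whether any doubly Cohen--Macaulay poset fails to have a Whitney dual.
\end{remark}

\subsection{Counting realizable and dualizable pairs}

Combining our results shows that dualizability is the typical behavior.

\begin{corollary}\label{cor:count}
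Fix $r\ge3$, put $B_k=b_1\cdots b_k$, and let $\min(b_1,\dots,b_r)\to\infty$. The number of sequences $a$ for which $(a,b)$ is Whitney-realizable is
\[
(1+o(1))\,\frac{B_2B_3\cdots B_r}{(r-1)!}.
\]
All but a fraction $o(1)$ of these pairs are Whitney-dualizable and are realized by EL-shellable posets.
\end{corollary}

\begin{proof}
We have $s_k/B_k\le s_{k-1}/B_{k-1}+h_{k-1}^+/B_k$. So by Theorem \ref{thm:necessary} and induction, realizable profiles satisfy $s_k=o(B_k)$ and $h_k=O(B_k)$ uniformly. By the same theorem, the point $x=(h_k/B_k)_{2\le k\le r}$ lies within $o(1)$ of the simplex $1\ge x_2\ge\dots\ge x_r\ge0$. This simplex has volume $1/(r-1)!$, which gives the upper bound.

Now restrict $x$ to a fixed compact subset of the interior of the simplex. For large $b$, all the corresponding profiles satisfy the condition in Theorem \ref{thm:CM}(2). They give distinct sequences $a_k=h_k+h_{k-1}$. For $k\ge2$ the number $a_k$ is at least a fixed positive multiple of $B_k$, so \eqref{eq:hyp} holds and $a_r\ge2$. Theorem \ref{thm:dual} provides the duals. Letting the compact subset exhaust the interior finishes the proof.
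\end{proof}

\section{The complexity of Whitney realizability}\label{sec:hard}

In this section we show that the exact problems are hard in a fixed rank. All integers are written in binary. We pass from posets to path counts in graphs, from path counts to integer matrices, and from matrices to quadratic congruences.

\subsection{Path counts in layered graphs}

A \emph{layered graph} is a finite graph with vertex set $V_1\sqcup\dots\sqcup V_r$ whose edges join consecutive layers. Its \emph{path array} $\pi=(\pi_{ij})_{1\le i<j\le r}$ records the numbers of paths $z_iz_{i+1}\cdots z_j$ with $z_k\in V_k$. When almost all possible cover relations of a poset are present, its Whitney numbers turn out to record exactly the path array of the missing ones.

\begin{proposition}\label{prop:paths}
Fix $r\ge2$. From any array $\pi$ of nonnegative integers one can compute, in polynomial time, a pair $(a,b)$ of rank $r$ with the following properties. If $\pi$ is a path array, then $(a,b)$ and $(b,a)$ are both realized by EL-shellable posets. Otherwise $(a,b)$ is not Whitney-realizable.
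\end{proposition}

\begin{proof}
Let $K=1+\max\pi_{ij}$, $n=cK^r$, and $e=n-1$, where $c$ is a large integer depending only on $r$. The implied constants below depend on $r$ but not on $c$. Set $\pi_{kk}=e$, $h_0=1$, and
\begin{equation}\label{eq:paths}
h_k=\sum_{i=1}^k(-1)^{k-i}\pi_{ik}h_{i-1}.
\end{equation}
Let $a_0=b_0=1$, and let $a_k=h_k+h_{k-1}$ and $b_k=n$ for $1\le k\le r$. By induction,
\begin{equation}\label{eq:size}
h_k=e^k+O(Ke^{k-2}),\qquad a_k=ne^{k-1}+O(Ke^{k-2}).
\end{equation}
The pair $(b,a)$ is always realized by an EL-shellable poset. Indeed, Theorem \ref{thm:CM}(2) applies to the profile with rank sizes $a$ and second sequence $(1,e,1,e,\dots)$.

Let $\Gamma$ be a layered graph in which each layer $V_k$ has $n$ vertices, one of which, $o_k$, is isolated. Declare its \emph{nonedges} between consecutive layers to be cover relations, and adjoin $\hat0$. The resulting poset $P_\Gamma$ is the poset of a circuit without negation gates. By Proposition \ref{prop:circuit}, $h_k(P_\Gamma)$ counts the sequences $z_1,\dots,z_k$ with $z_j\in V_j\setminus\{o_j\}$ in which no consecutive pair is an edge. Let $E_i$ count the sequences of this form in which instead the first $i-1$ consecutive pairs are nonedges and the others are edges, and let $E_0=0$. Then $\pi_{ik}(\Gamma)\,h_{i-1}(P_\Gamma)=E_i+E_{i-1}$, and the alternating sum over $i$ telescopes to $E_k=h_k(P_\Gamma)$. So \eqref{eq:paths} relates the path array of $\Gamma$ to the profile of $P_\Gamma$.

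A graph with path array $\pi$ has at most $2K<n$ nonisolated vertices in each layer. After adding or deleting isolated vertices it has the form above, and $P_\Gamma$ realizes $(a,b)$.

Conversely, suppose that $P$ realizes $(a,b)$. Let $\Gamma$ be the graph of incomparable pairs in consecutive ranks, and let $\pi'$ be its path array. For $z\in P_k$ with $k\ge2$, the complex $\Delta(D(z))$ has $O(n^{i+1})$ faces of dimension $i$. Its top Betti number is at most $(|D(z)|-1)e^{k-2}$, by Lemma \ref{lem:homology}(1) applied to $\ideal{D(z)}$. So \eqref{eq:phi} and \eqref{eq:hall} give
\[
-O(n^{k-2})\le(-1)^k\mu(\hat0,z)\le(|D(z)|-1)e^{k-2}+O(n^{k-3}).
\]
Sum over $z$. By \eqref{eq:size}, the lower bound forces $(-1)^kw_k(P)=+a_k$, so $P$ has profile $(b,h)$. The upper bound becomes
\[
a_k\le(ne-\pi'_{k-1,k})e^{k-2}+O(n^{k-2}),
\]
and hence $\pi'_{k-1,k}=O(K)$. It follows that $\pi'_{ij}=O(K^{r-1})$ for $i<j$, and that every layer of $\Gamma$ has an isolated vertex. Thus $P=P_\Gamma$, and \eqref{eq:paths} holds for $\pi'$ as well. Subtracting,
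\[
\sum_{i<k}(-1)^{k-i}(\pi_{ik}-\pi'_{ik})h_{i-1}=0.
\]
Suppose that some term is nonzero, and take the one with the largest $i$. Its absolute value is at least $e^{i-1}/2$, while the others sum to $O(K^{r-1}e^{i-2})$. This is impossible for large $c$. So $\pi=\pi'$.
\end{proof}

\subsection{Bounded unimodular matrices}

For fixed $m$ and $d$, let $\mathrm{BOX}(m,d)$ be the following problem. The input consists of two lists $\lambda_1,\dots,\lambda_d$ and $\lambda'_1,\dots,\lambda'_d$ of vectors in $\ZZ^m$, each containing the standard basis $e_1,\dots,e_m$, together with vectors $u_i,u'_i\in\ZZ_{\ge0}^m$. The question is whether some $g\in GL_m(\ZZ)$ satisfies, coordinate by coordinate,
\[
|g\lambda_i|\le u_i\quad\text{and}\quad|g^{-\top}\lambda'_i|\le u'_i\qquad(1\le i\le d).
\]

\begin{lemma}\label{lem:box}
The problem $\mathrm{BOX}(m,d)$ reduces in polynomial time to the recognition of path arrays with $4(m+d)+2$ layers.
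\end{lemma}

\begin{proof}
Let $\ell=2(m+d)+1$, and let $\one\in\ZZ^{2m}$ be the all-ones vector. For $g\in GL_m(\ZZ)$, let $\mathcal X(g)$ be the list of vectors
\[
(e_j,e_j)\quad(1\le j\le m),\qquad(u_i+g\lambda_i,\;u_i-g\lambda_i)\quad(1\le i\le d).
\]
Define $\mathcal Y(g)$ in the same way from $u'_i$ and $g^{-\top}\lambda'_i$. Then $g$ is a solution exactly when all these vectors are nonnegative. Let $x_1,\dots,x_{\ell-1}$ be the vectors $\one+x$ and $\one+2x$ for $x\in\mathcal X(g)$, in a fixed order. Define $y_{\ell+2},\dots,y_{2\ell}$ likewise from $\mathcal Y(g)$, and let $x_\ell=y_{\ell+1}=\one$. Set
\[
\pi_{ij}=\begin{cases}x_i\cdot\one&\text{if }i<j\le\ell,\\x_i\cdot y_j&\text{if }i\le\ell<j,\\\one\cdot y_j&\text{if }\ell<i<j.\end{cases}
\]
We have $(u+\xi,u-\xi)\cdot(u'+\xi',u'-\xi')=2u\cdot u'+2\xi\cdot\xi'$. So $\pi$ does not depend on $g$, and we can compute it using the identity matrix $I$. We claim that $\pi$ is a path array if and only if a solution exists. (If $\pi$ has a negative entry, the reduction outputs a fixed no-instance.)

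If $g$ is a solution, all the $x_i$ and $y_j$ have positive entries. Start with $2m$ disjoint edges between $V_\ell$ and $V_{\ell+1}$. To the left end of the $t$th edge attach a tree with $(x_i)_t$ vertices in $V_i$ for each $i<\ell$, each having exactly one neighbor in $V_{i+1}$. Attach trees to the right ends symmetrically, using the $y_j$. The resulting graph has path array $\pi$.

Conversely, a graph with path array $\pi$ has $2m$ edges between $V_\ell$ and $V_{\ell+1}$. For $i\le\ell<j$, let $(x'_i)_t$ count the paths from $V_i$ to the left end of the $t$th edge, and let $(y'_j)_t$ count the paths from its right end to $V_j$. Then $x'_\ell=y'_{\ell+1}=\one$ and $x'_i\cdot y'_j=x_i\cdot y_j$, where we now take $g=I$. The $x_i$ span $\QQ^{2m}$, and so do the $y_j$. We thus have two factorizations of a matrix of rank $2m$ through $\QQ^{2m}$. Hence there is $T\in GL_{2m}(\QQ)$ with $x'_i=Tx_i$ and $y'_j=T^{-\top}y_j$. In particular, $T$ and $T^{-\top}$ fix $\one$.

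For $x\in\mathcal X(I)$, both $\one+Tx$ and $\one+2Tx$ are nonnegative integer vectors. Therefore $Tx$ is one too. The same holds for $T^{-\top}y$ with $y\in\mathcal Y(I)$. The vectors $T(e_j,e_j)$ add up to $\one$, and each has coordinate sum $2$. So they are the indicator vectors of a partition of the coordinates into pairs, and so are the vectors $T^{-\top}(e_j,e_j)$. Corresponding pairs coincide, because $T(e_j,e_j)\cdot T^{-\top}(e_j,e_j)=2$.

After renumbering the edges, we may assume that $T$ and $T^{-\top}$ fix every $(e_j,e_j)$. They then preserve the orthogonal complement $\{(\xi,-\xi)\}$, where they act as $g$ and $g^{-\top}$ for some $g\in GL_m(\QQ)$. The vectors $(u_i+g\lambda_i,u_i-g\lambda_i)$ and their counterparts for $g^{-\top}$ are nonnegative and integral. Since both input lists contain the standard basis, $g\in GL_m(\ZZ)$, and $g$ is a solution.
\end{proof}

\subsection{Quadratic congruences}

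Manders and Adleman \cite{MA} proved that the following problem is NP-complete: given positive integers $\alpha,\beta,\gamma$, decide whether $x^2\equiv\alpha\pmod\beta$ has a solution with $0\le x\le\gamma$.

\begin{lemma}\label{lem:MA}
The problem $\mathrm{BOX}(6,10)$ is NP-hard.
\end{lemma}

\begin{proof}
Given $\alpha,\beta,\gamma$, consider the following conditions on $g\in GL_6(\ZZ)$ and $\bar g=g^{-1}$:
\begin{gather}
g\text{ is upper triangular},\quad g_{23}=g_{25}=g_{45}=0,\quad|g_{12}|\le\gamma,\quad\bar g_{14}=\bar g_{15}=0,\label{eq:c1}\\
g_{13}=g_{11},\quad g_{15}=g_{12},\quad g_{34}=g_{35},\quad g_{14}=g_{12}+\alpha g_{11}+\beta g_{16},\quad\bar g_{24}=\bar g_{34}.\label{eq:c2}
\end{gather}
If $x^2=\alpha+\beta t$ and $0\le x\le\gamma$, they are satisfied by
\begin{equation}\label{eq:g}
g=\begin{pmatrix}
1&x&1&x^2+x&x&t\\
0&1&0&x&0&0\\
0&0&1&x&x&0\\
0&0&0&1&0&0\\
0&0&0&0&1&0\\
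0&0&0&0&0&1
\end{pmatrix}.
\end{equation}

Conversely, let $g$ satisfy the conditions. Negating a row of $g$ negates a column of $\bar g$ and preserves the conditions. So we may assume that all $g_{ii}=1$. Put $x=g_{12}$ and $y=g_{34}$. From $g\bar g=I$ and the conditions we get $\bar g_{45}=\bar g_{25}=0$ and $\bar g_{24}=\bar g_{34}=\bar g_{35}=-y$. The entries $(1,5)$ and $(1,4)$ of $g\bar g$ then give $x=y$ and $g_{14}=xy+y$. Hence $x^2=\alpha+\beta g_{16}$, and $|x|\le\gamma$ solves the congruence.

Each condition in \eqref{eq:c1} bounds coordinates of some $ge_j$ or $g^{-\top}e_j$. Each condition in \eqref{eq:c2} says that one coordinate of some $g\lambda$ or $g^{-\top}\lambda'$ is zero. Together with the standard basis, this uses ten vectors $\lambda$ and seven vectors $\lambda'$, and we lengthen the second list by repetition. The entries of these vectors, of the matrix \eqref{eq:g}, and of its inverse are at most $H=(\alpha+\beta+\gamma+2)^2$ in absolute value. We may therefore take $6H^2$ as the bound in all remaining coordinates.
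\end{proof}

\begin{theorem}\label{thm:hard}
For every fixed $r\ge66$, it is NP-hard to decide whether a pair $(a,b)$ of rank $r$ is Whitney-realizable, and it is NP-hard to decide whether it is Whitney-dualizable. Both statements remain true if the posets are required to be Cohen--Macaulay or EL-shellable.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:box} and \ref{lem:MA}, recognizing path arrays with $66$ layers is NP-hard. Extending an array by zeros gives the same for any larger number of layers. Proposition \ref{prop:paths} is a reduction from this problem to each of the stated ones.
\end{proof}

\begin{remark}
Arithmetic difficulty is already present in rank $4$. For odd positive integers $A,B,M$, consider the array
\[
\pi_{12}=\pi_{13}=A,\qquad\pi_{23}=2,\qquad\pi_{24}=\pi_{34}=B,\qquad\pi_{14}=(AB+M)/2.
\]
It is a path array exactly when there are nonnegative integers with $x_1+x_2=A$, $y_1+y_2=B$, and $x_1y_1+x_2y_2=\pi_{14}$. The last equation says that $(x_1-x_2)(y_1-y_2)=M$. So the condition is that $M=XY$ with $1\le X\le A$ and $1\le Y\le B$. For $M\ge3$ and $B=M-2$, a binary search on $A$ finds the least prime factor of $M$. By Proposition \ref{prop:paths}, a polynomial-time test for realizability or dualizability in rank $4$ would factor integers in polynomial time.
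\end{remark}

\end{document}
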